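\documentclass[leqno,11pt,twoside]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{geometry}
\usepackage{titlesec}
\usepackage{enumitem}
\setlist{nolistsep}
\titleformat{\section}{\normalfont\scshape}{\thesection .}{1em}{}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\O{\mathscr{O}}
\renewcommand\P{\mathbf{P}}
\newcommand\lto{\longrightarrow}

\title{Quadrics of rank four and an infinitesimal form of a conjecture of Eisenbud and Harris}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Rathmann proved that a linearly normal curve of large degree follows every deformation of a sufficiently large finite subset, provided that the number of quadrics through the subset stays constant. His argument depends on a vanishing theorem on the triple product of the curve. We give an elementary proof, with the same bounds and in every characteristic. It rests on the linear relation among the minors of a $2\times 3$ matrix.

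\bigskip
By a lemma of Castelnuovo, $2r+3$ or more points of $\P^r$ in linearly general position which impose only $2r+1$ conditions on quadrics lie on a rational normal curve. The work of Eisenbud and Harris on curves of high genus \cite{Harris} led to a conjectural extension: if a general hyperplane section of a curve has enough points and imposes $2r+1+\alpha$ conditions on quadrics, $\alpha\le r-2$, then it should lie on a curve of degree at most $r+\alpha$. See \cite[1.2]{Rath} for the precise statement, and \cite{Harris}, \cite{Petra} for small $\alpha$.

Rathmann \cite{Rath} established an infinitesimal version. Fix $0\le\alpha\le r-2$. Let $P(n)$ be the variety of sets $\Gamma$ of $n$ distinct points in $\P^r$, and let $P(n,\alpha)\subset P(n)$ be the determinantal subscheme on which
\[
H^0\O_{\P^r}(2)\lto H^0\O_\Gamma(2)
\]
has rank at most $2r+1+\alpha$. Let $H(n,\alpha)$ be the variety of pairs $(C,\Gamma)$, where $C\subset\P^r$ is a smooth irreducible curve of genus $\alpha$ and degree $r+\alpha$, embedded by a complete linear system, and $\Gamma$ is a set of $n$ distinct points of $C$. This variety is smooth, because $H^1N_{C/\P^r}=0$, and irreducible, because the moduli space of curves is irreducible \cite{DM}. Forgetting the curve defines a morphism
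\[
F(n,\alpha)\colon H(n,\alpha)\lto P(n,\alpha).
\]
The main theorem and its complements for general points read as follows \cite[1.4--1.6]{Rath}.

\begin{theorem}[Rathmann]\label{main}
Suppose that $\alpha\le r-3$ and $n\ge 2r+3+2\alpha$, or that $\alpha=r-2$ and $n\ge 4r+1$. Then $F(n,\alpha)$ is an open immersion. Thus it identifies $H(n,\alpha)$ with a dense open subset of a component of $P(n,\alpha)$.
\end{theorem}

\begin{theorem}[Rathmann]\label{general}
Suppose that $n\ge 2r+\alpha+5$. For each curve $C$ as above and general $\Gamma\subset C$, the map $F(n,\alpha)$ is a local isomorphism at $(C,\Gamma)$.
\end{theorem}

\begin{corollary}\label{cor}
For $n\ge 2r+\alpha+5$, the image of $F(n,\alpha)$ contains a dense open subset of a component of $P(n,\alpha)$.
\end{corollary}

As in \cite{Rath}, we compare Zariski tangent spaces. Rathmann then dualizes to a multiplication map and presents a kernel bundle as a quotient of a direct image from $C\times C\times C$. He proves the required vanishing on that threefold by filtrations and Leray spectral sequences. We replace these steps by a direct argument.

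A tangent vector to $P(n,\alpha)$ moves the quadrics containing $C$. The curve moves with them exactly if each quadric that is singular at a point $x\in C$ continues to pass through $x$ to first order (\ref{criterion}). For a $2\times2$ minor of a suitable $2\times3$ matrix of linear forms, the relation among the minors forces this (\ref{minor}). Finally, such minors span the quadrics singular at $x$ (\ref{span}). This proves (\ref{main}). The last section, which is needed only for (\ref{general}) and (\ref{cor}), treats general points. No result of \cite{Rath} is used.

\bigskip
Several of the ideas are borrowed. Controlling a deformation of equations through their relations is a standard method, and the coordinates in the proof of (\ref{span}) are those of Petri's analysis \cite[III.3]{ACGH}. The closest precedent for (\ref{span}) is Saint-Donat's theorem \cite{SD} that quadrics of rank at most $4$ generate the ideal of a linearly normal curve of genus $g$ and degree at least $2g+2$. We need control over the divisors defining these quadrics, and we also need degree $2g+1$, so we give a full proof. Section 4 uses Goppa's description of the Gale transform (see \cite{EP}), together with Rathmann's idea of working with a general line bundle of degree $g+3$.

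Rathmann's vanishing technique has since been developed in \cite{Rath2}, \cite{ENP} and \cite{LLP}. The short proof in \cite[3.2]{LLP} works over the complex numbers and assumes $H^1(L\otimes B^{-1})=0$, in the notation of (\ref{mult}) below; this need not hold in the range of (\ref{main}). Vermeire \cite{Ver} reproved the consequence $H^1\mathscr{I}_C^2(3)=0$ by blowing up secant varieties.

\section*{Notations and conventions}

The ground field $K$ is algebraically closed, of any characteristic. Throughout, $C\subset\P^r$ is a curve as above, of genus $g=\alpha$ and degree $d=g+r\ge 2g+2$. Its normal bundle is $N$, and $L=\O_C(1)$, $V=H^0L$. For an effective divisor $D$ we regard $H^0L(-D)$ as a subspace of $V$, and $H^0\O_C(D)$ as a space of rational functions. We write $a\cdot b$ for a product of polynomials and $ab$ for a product of sections on $C$.

Let $I\subset S^2V$ be the space of quadrics containing $C$. For $x\in C$ put $V_x=H^0L(-x)$. Then $I_x=I\cap S^2V_x$ consists of the quadrics in $I$ that are singular at $x$.

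We use the following classical facts.
\begin{itemize}
\item[(A)] Since $d\ge 2g+2$, the map $S^2V\to H^0L^2$ is surjective and $I$ generates the ideal of $C$ \cite{Mum}, \cite{SD}, \cite{Fuj}.
\item[(B)] (Pencil trick.) If two sections $s,t$ generate a line bundle $A$, then for any line bundle $M$ the map $(s,t)\colon H^0M\oplus H^0M\to H^0(M\otimes A)$ has kernel $H^0(M\otimes A^{-1})$. It is surjective if $H^1(M\otimes A^{-1})=0$.
\item[(C)] A general effective divisor of degree at least $g$ defines a general line bundle. A general line bundle is nonspecial in degree at least $g-1$, base point free in degree $g+1$, and very ample in degree $g+3$.
\end{itemize}

\section{Deforming points and quadrics}

In this section we assume that $H^0L^2(-\Gamma)=0$, an open condition on $H(n,g)$. Then $I$ is also the space of quadrics containing $\Gamma$. By (A), $\Gamma$ determines $C$ and imposes exactly $h^0L^2=2r+1+g$ conditions on quadrics.

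A tangent vector to $P(n)$ at $\Gamma$ is a collection $v=(v_y)_{y\in\Gamma}$ with $v_y\in T_y\P^r$. Each $Q\in I$ has a differential $dQ\in H^0(N^\vee\otimes L^2)$, which can be evaluated on $v$. A matrix keeps its rank to first order if and only if its derivative sends the kernel into the image \cite[II.2]{ACGH}. Hence $v$ is tangent to $P(n,g)$ if and only if there is a linear map $\varphi\colon I\to H^0L^2$ with
\begin{equation}\label{phi}
\varphi(Q)|_\Gamma=dQ(v)\qquad\text{for all }Q\in I.
\end{equation}
This map is unique, by our assumption on $\Gamma$.

\begin{proposition}\label{criterion}
For a tangent vector $v$ to $P(n,g)$ at $\Gamma$, the following are equivalent\textup{:}
\begin{itemize}
\item[\textup{(i)}] There is a section $\nu\in H^0N$ whose value at each $y\in\Gamma$ is the class of $v_y$.
\item[\textup{(ii)}] $\varphi(Q)(x)=0$ for all $x\in C$ and all $Q\in I_x$.
\end{itemize}
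If they hold for every $v$, then $F(n,g)$ is an open immersion near $(C,\Gamma)$.
\end{proposition}

\begin{proof}
By (A), the map $I\otimes\O_C\to N^\vee\otimes L^2$, $Q\mapsto dQ$, is surjective. Its kernel $P_L$ is a subbundle with fibres $I_x$. Condition (ii) says that $\varphi\colon I\otimes\O_C\to L^2$ vanishes on $P_L$, i.e., that $\varphi(Q)=dQ(\nu)$ for some $\nu\in H^0N$, necessarily unique. Since sections of $L^2$ are determined by their values on $\Gamma$, this equation is equivalent to $dQ(\nu)|_\Gamma=dQ(v)$ for all $Q\in I$. That is (i).

The tangent space of $H(n,g)$ consists of the pairs $(\nu,v)$ related as in (i), and the differential of $F(n,g)$ sends $(\nu,v)$ to $v$. If (i) always holds, the differential is therefore bijective. As $H(n,g)$ is smooth and $F(n,g)$ is injective near $(C,\Gamma)$, we get
\[
\dim_\Gamma P(n,g)\ge\dim H(n,g)=\dim T_\Gamma P(n,g).
\]
So $P(n,g)$ is smooth at $\Gamma$. Near $(C,\Gamma)$ the map $F(n,g)$ is then \'etale and injective, hence an open immersion.
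\end{proof}

Fix $x\in C$. We call an effective divisor $D$ \emph{good} if
\begin{itemize}
\item[(a)] no nonzero section of $L^3$ vanishes both on $\Gamma$ and on $D$, and
\item[(b)] some linear form $w\in H^0L(-D)$ has $w(x)\ne0$.
\end{itemize}
For $f\in H^0\O_C(D)$ and $a,b\in H^0L(-D)$, the sections $fa$ and $fb$ lie in $V$, and
\[
[a,b]_f=a\cdot(fb)-b\cdot(fa)
\]
is a quadric of rank at most $4$ containing $C$. We call it a \emph{good minor} if $D$ is good and $a(x)=b(x)=0$. As (b) implies $x\notin D$, good minors belong to $I_x$.

\begin{proposition}\label{minor}
If $\varphi$ satisfies \eqref{phi} and $Q$ is a good minor, then $\varphi(Q)(x)=0$.
\end{proposition}

\begin{proof}
Let $Q=[a,b]_f$, and take $w$ as in (b). The minors of
$\left(\begin{smallmatrix}w&a&b\\ fw&fa&fb\end{smallmatrix}\right)$ satisfy
\[
w\cdot[a,b]_f+a\cdot[b,w]_f+b\cdot[w,a]_f=0.
\]
Differentiating in the direction $v$ shows that the section
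\[
w\,\varphi([a,b]_f)+a\,\varphi([b,w]_f)+b\,\varphi([w,a]_f)\in H^0L^3
\]
vanishes on $\Gamma$. It vanishes on $D$ because $w$, $a$ and $b$ do, so it is zero by (a). Its value at $x$ is $w(x)\varphi(Q)(x)$.
\end{proof}

\section{Conclusion of the proof}

\begin{theorem}\label{span}
Under the hypotheses of \textup{(\ref{main})}, the good minors span $I_x$ for every $x\in C$.
\end{theorem}

\begin{proof}[Proof of \textup{(\ref{main})}]
Since $n>2d$, we have $H^0L^2(-\Gamma)=0$ on all of $H(n,g)$, so $F(n,g)$ is injective. By (\ref{minor}) and (\ref{span}), condition (ii) of (\ref{criterion}) always holds. Hence $F(n,g)$ is an open immersion. Its image is open and irreducible, and so is dense in a component.
\end{proof}

\begin{proof}[Proof of \textup{(\ref{span})}]
Put $m=r-2\ge g$ and $\Sigma=H^0L^3(-\Gamma)$. The bounds on $n$ enter only through the following estimates, which come from the theorems of Riemann--Roch and Clifford:
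\begin{equation}\label{bound}
\begin{aligned}
m>g:&\qquad \deg L^3(-\Gamma)\le d-3, &&\text{so }\dim\Sigma\le d-2-g=m;\\
m=g:&\qquad \deg L^3(-\Gamma)\le 2g-3, &&\text{so }\dim\Sigma\le\max(m-1,0).
\end{aligned}
\end{equation}

Let $D=p_1+\dots+p_m$ be a sum of general points. By (C), $A=L(-x-D)$ is a nonspecial base point free line bundle of degree $g+1$. Let $s,t$ be a basis of $H^0A$. Since $\dim V=m+3$, we can complete it to a basis
\[
s,\ t,\ w,\ e_1,\dots,e_m
\]
of $V$ such that, among the points $x,p_1,\dots,p_m$, the form $w$ is nonzero only at $x$ and $e_j$ is nonzero only at $p_j$. Vanishing at a general point is a nontrivial condition on any nonzero space of sections, so $D$ is good by \eqref{bound}.

\smallskip
\emph{Step 1. Every $Q\in I_x$ in the ideal $(s,t)$ is a good minor.}
Write $Q=s\cdot a-t\cdot b$ with $a,b\in V_x$. Then $sa=tb$ on $C$. The function $f=a/t=b/s$ lies in $H^0\O_C(D)$, because $s$ and $t$ generate $L(-x-D)$. Thus $Q=[s,t]_f$.

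\smallskip
\emph{Step 2. Reduction to a statement on linear forms.}
A quadric in $I_x$ does not involve $w$, and it has no term $e_j\cdot e_j$ because it vanishes at $p_j$. By Step 1, it remains to show that each monomial $e_j\cdot e_i$ with $i\ne j$ is congruent modulo $(s,t)$ to a sum of good minors. In particular we may assume $m\ge2$.

Put $E=D-p_j$. At a point $z\notin x+D$ the forms $s,t$ do not both vanish. Hence any linear form can be made to vanish at $z$ by adding an element of the pencil $\langle s,t\rangle$. Applied to $w$, this shows that $E+z$ satisfies (b). In Step 3 we find a finite set $Z$, disjoint from $x+D$, and an expression
\begin{equation}\label{pf}
e_i\equiv\sum_{z\in Z}f_zu_z\pmod{\langle s,t\rangle},
\end{equation}
in which $E+z$ is good, $f_z\in H^0\O_C(E+z)$, and $u_z\in\langle s,t\rangle$ vanishes at $z$.

Granting this, choose $a_z\in e_j+\langle s,t\rangle$ vanishing at $z$. Both $a_z$ and $u_z$ vanish on $x+E+z$. So $[a_z,u_z]_{f_z}$ is a good minor, and modulo $(s,t)$
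\[
\sum_z[a_z,u_z]_{f_z}\equiv\sum_z e_j\cdot(f_zu_z)\equiv e_j\cdot e_i.
\]

\smallskip
\emph{Step 3. Proof of \eqref{pf} by partial fractions.}
Suppose first that $m>g$. By \eqref{bound}, the sections in $\Sigma$ vanishing on $E$ form a space of dimension at most one, so $E+z$ is good for all but finitely many $z$. The function $s/t$ is separable: if $s/t=h^p$ in characteristic $p$, then $ht$ would be a third independent section of $A$. Therefore a general $u\in\langle s,t\rangle$ has divisor $x+D+Z$, where $Z$ consists of $g+1$ distinct points $z\notin x+D$ with $E+z$ good. Since $e_i$ vanishes at $x$ and $p_j$, we have
\[
e_i/u\in H^0\O_C(E+Z)=\sum_{z\in Z}H^0\O_C(E+z).
\]
The equality holds because $E$ is general of degree at least $g$, hence nonspecial. This gives \eqref{pf} with all $u_z=u$.

Now suppose that $m=g\ge2$. By \eqref{bound}, $E+z$ is good for every $z\notin x+D$. The $g-1$ general points of $E$ lie in a unique canonical divisor $E+Z$, which is a general member of $|\omega_C|$ by a dimension count. It is reduced and avoids $x$, since the canonical map is a separable morphism. It also avoids $p_j$, which is general independently of $E$. By Riemann--Roch, for each $z\in Z$ there is a function $f_z\in H^0\O_C(E+z)$ with a pole at $z$. Together with $1$, these functions form a basis of $H^0\O_C(E+Z)$. By (B), the map
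\[
(s,t)\colon H^0\O_C(E+Z)\oplus H^0\O_C(E+Z)\lto H^0L(Z-x-p_j)
\]
has kernel $H^0(\omega_C\otimes A^{-1})=0$. Both sides have dimension $2g$, so $e_i$ is in the image. Expanding in our basis gives \eqref{pf} with some $u_z\in\langle s,t\rangle$. Finally $u_z(z)=0$, because $e_i$ has no pole at $z$ and $f_z$ is the only basis element that has one.
\end{proof}

\begin{remark}\label{mult}
The cohomological form of the result follows as well. Since $H^1N=0$, any homomorphism $P_L\to L^2(-\Gamma)$ extends to a map $\varphi\colon I\to H^0L^2$, and this map satisfies \eqref{phi} for some $v$. In the range of (\ref{main}) the homomorphism is therefore zero. By Serre duality, $H^1(P_L\otimes B)=0$ for $B=\omega_C\otimes L^{-2}(\Gamma)$. Hence $I\otimes H^0B\to H^0(N^\vee\otimes L^2\otimes B)$ is surjective, as in \cite[3.1]{Rath}.
\end{remark}

\section{General sets of points}

For the smaller sets in (\ref{general}) the estimate \eqref{bound} is not available. We use instead a linear relation among the bilinear equations of $C$ in $\P^3\times\P^r$.

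\begin{proof}[Proof of \textup{(\ref{general})} and \textup{(\ref{cor})}]
The corollary follows from the theorem because $H(n,g)$ is irreducible. For the theorem we show that $H^0L^2(-\Gamma)=0$ and that the conditions of (\ref{criterion}) hold. We may assume $n=2r+g+5$: equation \eqref{phi} persists on subsets of $\Gamma$, and (ii) refers only to $\varphi$.

Then $B=\omega_C\otimes L^{-2}(\Gamma)$ is a general line bundle of degree $g+3$, and $G=L\otimes B^{-1}$ is general of degree at least $g-1$. By (C), $B$ is very ample and $H^1B=H^1G=0$. By Serre duality,
\begin{equation}\label{van}
H^0L^2(-\Gamma)=0,\qquad H^0\big(B^2\otimes L(-\Gamma)\big)=0.
\end{equation}
Put $W=H^0B$ and $W_x=H^0B(-x)$. Embed $C$ in $X=\P^3\times\P^r$ by $W$ and $V$, and let $J\subset W\otimes V$ be the space of bilinear forms vanishing on $C$. Let $v$ be tangent to $P(n,g)$ at $\Gamma$.

\smallskip
\emph{Step 1. Lifting $v$ to $X$.}
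Trivialize $L$ and $B$ at the points of $\Gamma$ so that the induced trivialization of $B\otimes L^2=\omega_C(\Gamma)$ is the residue. Sections of $L$, $B$, $L^2$ and $B\otimes L$ then restrict injectively to $K^n$, which we equip with its componentwise product and its standard pairing. The residue theorem gives
\[
W\perp H^0L^2,\qquad H^0(B\otimes L)=V^\perp,
\]
with equality in the second formula because both sides have dimension $r+g+4$.

Lifting the $v_y$ to the affine cone, represent $v$ by a linear map $\delta\colon V\to K^n$. For $b\in W$, the functional $a\cdot a'\mapsto\langle b,a\,\delta a'+a'\delta a\rangle$ on $S^2V$ takes the value $\langle b,\varphi(Q)\rangle=0$ on $Q\in I$. It therefore descends to $S^2V/I\subset K^n$, and there is a linear map $\delta'\colon W\to K^n$ with
\[
\langle\delta'b,aa'\rangle+\langle b,a\,\delta a'+a'\delta a\rangle=0\qquad(b\in W,\ a,a'\in V).
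\]
The pair $(\delta',\delta)$ defines tangent vectors $\tilde v$ to $X$ along $\Gamma$ which project to $v$. For $Q=\sum b_k\otimes a_k\in J$ and $a'\in V$ we find
\[
\langle dQ(\tilde v),a'\rangle=\sum\langle a_k\delta'b_k+b_k\delta a_k,a'\rangle=-\Big\langle\sum b_ka_k,\delta a'\Big\rangle=0.
\]
So there is a linear map $\psi\colon J\to H^0(B\otimes L)$ with $\psi(Q)|_\Gamma=dQ(\tilde v)$.

\smallskip
\emph{Step 2. The differentials of $J$ span the conormal space of $C\subset X$ at each $x\in C$.}
The forms in $J$ singular at $x$ make up the kernel $J_x$ of
\[
W_x\otimes V_x\lto H^0\big(B\otimes L(-2x)\big).
\]
This map is surjective by (B), applied to two general sections of $B(-x)$, since $H^1G=0$. Hence $\dim J-\dim J_x\ge 4(r+1)-3r-2=r+2$, which is the codimension of $C$ in $X$.

\smallskip
\emph{Step 3. If $Q\in J_x$, then $\psi(Q)(x)=0$.}
Choose a basis $b_0,\dots,b_3$ of $W$ with $b_1,b_2,b_3\in W_x$, and write $Q=\sum_{i=1}^3b_i\otimes a_i$ with $a_i\in V_x$. The sections $b_1,b_2,b_3$ generate $B(-x)$, so they give an exact Koszul complex
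\[
0\lto G(x)\lto\wedge^2W_x\otimes L\lto W_x\otimes B\otimes L(-x)\lto B^2\otimes L(-2x)\lto0.
\]
The section $\sum b_i\otimes b_0a_i$ of the third term maps to zero, and $H^1G(x)=0$. Hence $b_0a_i=\sum_jb_jc_{ij}$ for an alternating $3\times3$ matrix $(c_{ij})$ with entries in $V$. The forms $Q_i=b_0\otimes a_i-\sum_jb_j\otimes c_{ij}$ lie in $J$ and satisfy
\[
b_0\cdot Q=b_1\cdot Q_1+b_2\cdot Q_2+b_3\cdot Q_3.
\]
Differentiating in the direction $\tilde v$, we see that the section $b_0\psi(Q)-\sum b_i\psi(Q_i)$ of $B^2\otimes L$ vanishes on $\Gamma$. It is zero by \eqref{van}, and its value at $x$ is $b_0(x)\psi(Q)(x)$.

\smallskip
As in the proof of (\ref{criterion}), Steps 2 and 3 give a section $\tilde\nu$ of $N_{C/X}$ with $\psi(Q)=dQ(\tilde\nu)$ for all $Q\in J$, and $\tilde\nu$ agrees with the class of $\tilde v$ on $\Gamma$. Its image under $N_{C/X}\to N$ is the section $\nu$ required in (\ref{criterion})(i).
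\end{proof}

\end{document}
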